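\documentclass[11pt]{article}

\usepackage{amsmath,amssymb,amsfonts}
\usepackage[margin=1in]{geometry}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prp}[thm]{Proposition}
\newtheorem{lmm}[thm]{Lemma}
\newtheorem{dfn}[thm]{Definition}

\def\C{\mathbb C}
\def\E{\mathbb E}
\def\P{\mathbb P}
\def\Q{\mathbb Q}
\def\R{\mathbb R}
\def\Z{\mathbb Z}
\def\A{\mathfrak A}
\def\D{\mathfrak D}
\def\I{\mathfrak I}
\def\M{\mathfrak M}
\def\g{\mathfrak g}
\def\f{\mathfrak f}
\def\cL{\mathcal L}
\def\cM{\mathcal M}
\def\cT{\mathcal T}
\def\bq{\mathbf q}
\def\bt{\mathbf t}
\def\ov#1{\overline{#1}}
\def\lr#1{\langle{#1}\rangle}
\def\lra{\longrightarrow}
\def\be{\beta}
\def\de{\delta}
\def\ga{\gamma}
\def\ka{\kappa}
\def\la{\lambda}
\def\om{\omega}
\def\si{\sigma}
\def\La{\Lambda}
\def\Om{\Omega}
\def\pa{\partial}
\def\ad{\textnormal{ad}\,}
\def\ev{\textnormal{ev}}
\def\tr{\textnormal{tr}}

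\begin{document}

\title{On the Absence of Virasoro Symmetry\\
in Symplectic Gromov-Witten Theory}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
In every real dimension $2n\ge6$, we construct a simply connected compact symplectic manifold
whose descendant potential is not annihilated by any nontrivial representation of
the Virasoro algebra, or of $\mathfrak{sl}_2$, by quadratic operators in Givental's formalism.
We do not require the operators to come from a grading of the cohomology,
and they may depend on the Novikov variables.
The proof restricts the form of all quadratic differential equations satisfied by the potential.
The final obstruction comes from genus-one maps that contract an elliptic tail.
\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{Summary}

Let $(X,\om)$ be a compact connected symplectic manifold of real dimension $2n$.
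To avoid signs, we assume throughout that $H=H^*(X;\C)$ has no odd part.
We denote the Poincar\'e pairing by $(\cdot,\cdot)$, the Novikov ring by $\La$,
and the total descendant potential by
$$Z=\exp\sum_{g\ge0}\hbar^{g-1}F_g.$$
The space $H[z,z^{-1}]$ carries the symplectic form
$$\Om(f,g)=\textnormal{Res}_{z=0}\big(f(-z),g(z)\big)\,dz.$$
Let $\D$ be the algebra of differential operators in $z$ with coefficients in
$\textnormal{End}(H)[z,z^{-1}]$.
Givental's quantization \cite{Gi1} turns each infinitesimally symplectic element $A$ of $\D$
into an operator $\widehat A$ which is quadratic in the descendant variables and their derivatives;
see \eqref{quant_e}.

\begin{dfn}
A {\tt quadratic constraint} of $X$ is an infinitesimally symplectic element $A$ of $\D\otimes_\C\La$
such that $\widehat AZ=cZ$ for some $c\in\La$.
\end{dfn}

The quadratic constraints form a Lie algebra $\g_\La(X)$.
We write $\g(X)$ for the subalgebra of those with $A\in\D$ and $c\in\C$.
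Let $\mu$ act on $H^{2j}(X;\C)$ by $j-n/2$, and put
\begin{equation}\label{ell_e}
\ell_0=z\pa_z+\frac12+\mu+\frac{c_1(X)}{z},\qquad
\ell_k=z^{-1}(z\ell_0)^{k+1}\quad\hbox{for}~k\ge-1.
\end{equation}
The operators $\ell_k$ span a copy of the Lie algebra of polynomial vector fields on the line,
which we call the Virasoro algebra.
The first three span a copy of $\mathfrak{sl}_2$.
The string equation and Hori's equation \cite{Ho} say that $\ell_{-1}=z^{-1}$ and $\ell_0$
always lie in $\g(X)$.

For a projective manifold, the Virasoro conjecture of Eguchi, Hori, Xiong, and Katz \cite{EHX,EJX}
asserts that every $\ell_k$ is a constraint once $\mu$ is replaced by the Hodge grading.
It has been proved for a point \cite{K}, for curves \cite{OP},
and for targets with semisimple quantum cohomology \cite{Gi1,T}.
Proofs have recently been announced for complete intersections \cite{O} and in general \cite{V}.

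The potential $Z$ is a symplectic invariant, while the Hodge grading is not.
The question of whether the conjecture has a symplectic version
is raised in \cite{GeP}, in \cite{Ge}, and in Section~4 of \cite{P2}.
In genus zero, the operators \eqref{ell_e} work for all symplectic manifolds \cite{LiuT}.
In genus one, they already fail for a K3 surface, because the grading has to satisfy
the identity of Libgober and Wood \cite{LW}.
Getzler \cite{Ge} points out that a symplectic manifold has no natural grading with this property,
and also that this falls short of excluding a generalization.
Indeed, it would not be enough to rule out all gradings.
The Libgober-Wood defect can sometimes be absorbed by changing $\ell_1$ in a different way;
see Proposition~\ref{nef_prp}.
The following theorem answers the question in the negative for all quadratic operators at once.

\begin{thm}\label{main_thm}
For every $n\ge3$, there exists a simply connected compact symplectic manifold $X_n$
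of real dimension $2n$ such that $\g_\La(X_n)$ has no nonzero perfect Lie subalgebra.
In particular, $\g_\La(X_n)$ contains neither the Virasoro algebra nor $\mathfrak{sl}_2$.
Furthermore, no quadratic constraint of $X_n$ has the same leading term
$z^{2k+1}\pa_z^{k+1}$ as $\ell_k$ for any $k\ge1$.
\end{thm}

No generality is lost by working with differential operators in $z$,
as long as the lowest Virasoro operator is to be the string operator.
The Virasoro relations then force every other operator to be killed by a power of $\ad z^{-1}$,
and an endomorphism of $H[z,z^{-1}]$ with this property lies in $\D$.
The theorem makes no claim about real dimension four or about operators that are not quadratic.

\subsection{The Form of the Constraints}

The manifold $X_3$ is a blowup of $Y\times\P^1$, where $Y$ is a K3 surface, along $23$ spheres.
Each sphere is holomorphic for its own complex structure on $Y$.
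We take $X_n=X_3\times\P^{n-3}$ and view $H^*(Y)=H^*(Y;\C)$ as a subring of $H$.
Theorem~\ref{main_thm} is a consequence of the next statement.

\begin{thm}\label{str_thm}
Every element of $\g(X_n)$ can be written as a finite sum
\begin{equation}\label{str_e}
a\,\ell_{-1}+b\,\ell_0+\sum_{j>k\ge0}c_{j,k}\,z^j\ell_0^k+\sum_{k\ge0}\ga_k(z)\,\ell_0^k,
\end{equation}
with $a,b,c_{j,k}\in\C$ and $\ga_k\in H^{>0}(Y)[z,z^{-1}]$.
\end{thm}

We do not assert that every infinitesimally symplectic operator of the form \eqref{str_e} is a constraint.

The proof has two parts.
The genus-zero invariants of $X_n$ force a constraint to be a polynomial in $\ell_0$
with coefficients in $H^*(Y)[z,z^{-1}]$.
This leaves a $24$-parameter family of candidates for $\ell_1$.
We then test the candidates on the genus-one maps onto the fibers of the exceptional divisors.
Every such map contracts an elliptic tail, and the corresponding invariants are integrals of
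the euler class of an explicit obstruction bundle, as in \cite{P1} and \cite{LZ}.
The resulting $23$ linear equations are incompatible with the one coming from the constant maps.

By the next proposition, the constant maps alone cannot give such a result,
whatever the cohomology ring and the Chern numbers may be.

\begin{prp}\label{nef_prp}
Suppose $n\ge3$ and the GW-invariants of $X$ vanish in all classes $\be$ with $c_1(X)\cdot\be>0$.
Then there is a unique $\ka\in\C$ such that $\ell_1+\ka z\in\g(X)$,
and $\ell_{-1}$, $\ell_0$, and $\ell_1+\ka z$ span a copy of $\mathfrak{sl}_2$.
The same holds for every $X$ with $n\ge3$ if $Z$ is replaced by its degree-zero part.
\end{prp}

\section{Preliminaries}

\subsection{Potentials and Quantization}\label{review_subs}

We use the GW-invariants $\lr{\tau_{k_1}a_1,\ldots,\tau_{k_r}a_r}_{g,\be}$ defined by
the virtual classes of \cite{FuO,LT}, and omit $\tau_0$ from the notation.
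They can be computed with any $\om$-tame almost complex structure $J$,
and the virtual class is carried by the moduli space $\ov\M_{g,r}(X,\be;J)$.
If this space is a smooth orbifold whose tangent spaces are the kernels of the linearized equation,
the virtual class is dual to the euler class of the bundle of cokernels.
The invariants satisfy the string, dilaton, and divisor equations and
the genus-zero topological recursion relations. In addition,
\begin{equation}\label{const_e}
\lr{\tau_11}_{1,0}=\frac1{24}\int_Xc_n(X),\qquad
\lr{x}_{1,0}=-\frac1{24}\int_Xx\,c_{n-1}(X)\quad\forall\,x\in H^2(X;\C).
\end{equation}

The ring $\La$ consists of the series $\sum c_\be Q^\be$ with finitely many nonzero terms
below each bound on $\om(\be)$.
For $x\in H^2(X;\C)$, let $\vartheta_x$ be the derivation of $\La$ given by
$\vartheta_xQ^\be=(x\cdot\be)Q^\be$.
With $\bt=\sum_{k\ge0}t_kz^k\in H[z]$,
$$F_g(\bt)=\sum_{\be,r}\frac{Q^\be}{r!}
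\Big\langle\sum_k\tau_kt_k,\ldots,\sum_k\tau_kt_k\Big\rangle_{g,\be},$$
where the bracket has $r$ entries.
We put $\bq=\bt-z$, denote by $\pa_v$ the derivative in the direction $v\in H[z]$,
and write $[f]_+$ for the polynomial part of $f$.
If $\{\phi_a\}$ and $\{\phi^a\}$ are dual bases of $H$,
\begin{equation}\label{quant_e}
\widehat A=\frac1{2\hbar}\Om(\bq,A\bq)+\pa_{[A\bq]_+}
+\frac\hbar2\sum_{k\ge0}\sum_a\pa_{\phi_az^k}\,\pa_{[A(\phi^a(-z)^{-1-k})]_+}.
\end{equation}
This is the negative of the operator in \cite{Gi1}.
The commutator $[\widehat A,\widehat B]$ differs from the quantization of $[B,A]$ by a constant.
The divisor equation says that $Z$ is an eigenvector of $\vartheta_x+\widehat{x/z}$,
with a complex eigenvalue.

\begin{lmm}\label{novikov_lmm}
For every $X$, $\g_\La(X)=\g(X)\otimes\La$.
\end{lmm}

{\it Proof:}
Suppose $L=\widehat A-c=\sum Q^\be L_\be$ annihilates $Z$.
Then so does its commutator $\nabla_xL$ with $\vartheta_x+\widehat{x/z}$.
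Since $x^{n+1}=0$, $\nabla_x$ acts on the coefficient of $Q^\be$
as the sum of $x\cdot\be$ and a nilpotent operator.
Fix $\be_0$ and $C>\om(\be_0)$.
Choose $x$ so that $x\cdot\be\neq x\cdot\be_0$ for the finitely many other classes $\be$
with $L_\be\neq0$ and $\om(\be)\le C$; here we take homology modulo torsion.
A suitable polynomial in $\nabla_x$ takes $L$ to the sum of $Q^{\be_0}L_{\be_0}$
and terms of area greater than $C$.
The potentials $F_g$ have no terms of negative area.
Thus, $Z^{-1}L_{\be_0}Z$ has no terms of area at most $C-\om(\be_0)$.
Since $C$ is arbitrary, $L_{\be_0}Z=0$.
The coefficients of $A$ span a finite-dimensional subspace of $\D$, and the claim follows.
\hfill$\Box$

The coefficient of $\hbar^{-1}$ in $Z^{-1}\widehat AZ$ is the restriction of
$\frac12\Om(f,Af)$ to the formal Lagrangian submanifold
$$\cL=\Big\{f=\bq+\sum_{k,a}(\pa_{\phi_az^k}F_0)\,\phi^a(-z)^{-1-k}\Big\}.$$
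We define the operator $S$ by
$$(Sa,b)=(a,b)+\sum_{\be\neq0}\sum_{k\ge0}\frac{Q^\be}{z^{k+1}}\lr{\tau_ka,b}_{0,\be}.$$
By Theorems~1 and~2 in \cite{Gi2}, the tangent space to $\cL$ at $\bt=0$ is
$\cT=S^{-1}H[z]$, with Novikov coefficients understood.
Furthermore, $z\cT$ is contained in $\cL$, and $\cT$ is the tangent space to $\cL$ at every point of $z\cT$.

Give $z$ weight $1$, $Q^\be$ weight $c_1(X)\cdot\be$, and an endomorphism of $H$
that raises the real degree by $2j$ weight $j$.
By the dimension formula, $S$ has weight $0$.
In particular, each of its $Q$-coefficients is a polynomial in $z^{-1}$.
If $\star$ denotes the small quantum product,
\begin{equation}\label{S_e}
S(z\vartheta_x-x)S^{-1}=z\vartheta_x-x\star,\qquad
S\ell_0S^{-1}=z\pa_z+\frac12+\mu+\frac{c_1(X)\star}{z}.
\end{equation}
The first identity is the quantum differential equation.
The second follows from the first, because $S$ commutes with $z\pa_z+\mu+\vartheta_{c_1(X)}$.

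\subsection{The Manifolds $X_n$}\label{constr_subs}

Let $Y$ be the smooth four-manifold underlying a K3 surface.
A class $\de\in H^2(Y;\Z)$ is a {\tt root} if $\de^2=-2$.
The roots span $H^2(Y;\Q)$: they span both $E_8$-summands of the K3 lattice,
and the sum of such a root and an isotropic vector in a hyperbolic summand is again a root.
We can therefore choose roots $\de_1,\ldots,\de_{23}$ such that
\begin{equation}\label{roots_e}
\de_1,\ldots,\de_{22}~\hbox{is a basis of}~H^2(Y;\Q)
\qquad\hbox{and}\qquad\de_{23}=\de_1+\de_2,
\end{equation}
by starting with adjacent simple roots $\de_1$ and $\de_2$ of $E_8$.

A hyperkahler metric on $Y$ determines the three-plane $H^+\subset H^2(Y;\R)$ of self-dual classes.
By the local Torelli theorem and Yau's theorem, these planes fill out an open subset of the Grassmannian;
see \cite{Hu}.
We choose the metric generically, so that the self-dual parts of any two linearly independent
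integral classes are linearly independent.
Each unit vector $u\in H^+$ gives a complex structure $J_u$ with Kahler form $\om_u$,
and $\om_u$ tames $J_{u'}$ if $u\cdot u'>0$.
We choose $\om_Y=\om_u$ to be positive on $\de_1$ and $\de_2$ and nonzero on every $\de_i$.
After changing the signs of some of $\de_3,\ldots,\de_{22}$, it is positive on all $23$ roots.

Let $J_i$ be the complex structure whose Kahler class is a positive multiple of
the self-dual part of $\de_i$.
It is tamed by $\om_Y$, and its Picard group is $\Z\de_i$.
By Riemann-Roch, $\de_i$ is the class of an effective divisor $C_i$ in $(Y,J_i)$.
Each component of $C_i$ represents a positive multiple of $\de_i$, and so $C_i$ is reduced and irreducible.
By adjunction, it is a smooth rational curve.

Choose distinct points $w_1,\ldots,w_{23}\in\P^1$ and a point $y_0\in Y$ outside of all $C_i$.
The space of complex structures tamed by a linear symplectic form is contractible.
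Thus, there is a smooth family $\{I_w\}_{w\in\P^1}$ of $\om_Y$-tame almost complex structures such that\\
${}\quad$ ($I1$) $I_w=J_i$ on a neighborhood of $C_i$ for all $w$ close to $w_i$;\\
${}\quad$ ($I2$) $I_w=J_1$ on a neighborhood of $y_0$ for all $w$.\\
This family and the complex structure of $\P^1$ define an almost complex structure on $Y\times\P^1$
tamed by the product form.
It is integrable near the disjoint curves $C_i\times w_i$, which have normal bundle
$\mathcal O(-2)\oplus\mathcal O$.

Let $X_3$ be the complex blowup of $Y\times\P^1$ along these curves.
We denote the exceptional divisors by $E_i$ and the class of a fiber of $E_i\lra C_i$ by $e_i$.
The pullback $\om_0$ of the product form is nonnegative on complex tangent lines and
vanishes only on those tangent to these fibers.
Choose a curvature form $\theta_i$ for $\mathcal O(-E_i)$ which is supported near $E_i$ and positive on the fibers.
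By compactness, the closed form $\om_0+\epsilon\sum\theta_i$ tames the almost complex structure of $X_3$
if $\epsilon>0$ is small, and so is symplectic.
We put
$$m=n-3,\qquad X_n=X_3\times\P^m,\qquad P=\P^1\times\P^m,$$
and give $X_n$ the product symplectic form and the product almost complex structure $J$.
This manifold is simply connected and has no odd cohomology.
By ($I2$), the projection $\pi:X_n\lra Y$ is a trivial holomorphic fibration with fiber $P$ near $y_0$.

Let $p\in H^4(Y)$ be the point class, and let $h$ and $\eta$ be the hyperplane classes of $\P^1$ and $\P^m$.
Identifying $e_i$ with its Poincar\'e dual in $X_3$, we have an orthogonal decomposition
\begin{equation}\label{H_e}
H=H^*(Y\times P)\oplus\bigoplus_{i=1}^{23}\big(\C E_i\oplus\C e_i\big)\otimes H^*(\P^m).
\end{equation}
We denote the projection onto the $i$th exceptional summand by $\Pi_i$.
On $X_3$,
$$E_i\cdot e_i=-1,\qquad E_i^3=2,\qquad xE_i=(x\cdot\de_i)\,e_i\quad\forall\,x\in H^2(Y).$$
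It follows that the ring $H$ is generated by $H^2(X_n;\C)$. We will use the relations
\begin{equation}\label{rel_e}
h^2=0,\qquad\eta^{m+1}=0,\qquad hE_i=0,\qquad(\de_i-E_i)(h-E_i)=0.
\end{equation}
The last one is verified by pairing with $H^2(Y)$, $h$, and the classes $E_j$ on $X_3$.

The forms $\om_Y$, $h$, and $\eta$ are nonnegative on every $J$-holomorphic curve in $X_n$.
We call the class $\be$ of such a curve {\tt vertical} if $\om_Y(\be)=0$.
Since every $I_w$ is tame, a connected curve in a vertical class lies in a fiber of $\pi$.
If $h$ and $\eta$ also vanish on $\be\neq0$, the image of the curve is a fiber of
$E_i\times\P^m\lra C_i\times\P^m$ for some $i$.
Consequently, a sum of curve classes is vertical only if each summand is vertical,
and is a multiple of $e_i$ only if each summand is a multiple of $e_i$.
On series supported on sums of curve classes, discarding the nonvertical terms is thus a ring homomorphism.
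So is discarding all terms other than the powers of $Q^{e_i}$.

\subsection{Reduction to Two Propositions}\label{reduc_subs}

From now until Subsection~\ref{nef_subs}, $X=X_n$ and $\g=\g(X_n)$. Let
$$\D_Y=\Big\{\sum_k\ga_k(z)\ell_0^k:\ga_k\in H^*(Y)[z,z^{-1}]\Big\}\subset\D.$$
If $\ga\in H^{2i}(Y)$, then $[\ell_0,\ga z^j]=(i+j)\ga z^j$.
Thus, $\D_Y$ is an algebra, and $\ad\ell_0$ acts on it by the weight.
The operators with all $\ga_k$ in $H^{>0}(Y)[z,z^{-1}]$ form an ideal $\I$ with $\I^3=0$.
We call the image of an operator in $\D_Y/\I$ its {\tt scalar part}.
It is a linear combination of the monomials $z^j\ell_0^k$.

\begin{prp}\label{g0_prp}
If $A\in\g$, then $A\in\D_Y$ and $A(z\cdot1)\in H[z]$.
\end{prp}

\begin{prp}\label{g1_prp}
For all $D\in H^2(Y)$ and $\ka,c\in\C$, the operator
\begin{equation}\label{cand_e}
A=\Big(\ell_0+\frac Dz\Big)z\Big(\ell_0+\frac Dz\Big)+\ka z+\frac{cp}{z}
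\end{equation}
does not lie in $\g$.
\end{prp}

These propositions are proved in Sections~\ref{g0_sec} and~\ref{g1_sec}.
We first deduce the two theorems from them.

{\it Proof of Theorem~\ref{str_thm}:}
(1) Since $\ell_0\in\g\subset\D_Y$, the Lie algebra $\g$ is graded by the weight.
It is also preserved by $\ad z^{-1}$. For every polynomial $u$,
\begin{equation}\label{lower_e}
\big[z^{-1},\ga(z)u(\ell_0)\big]=z^{-1}\ga(z)\big(u(\ell_0)-u(\ell_0-1)\big).
\end{equation}
The adjoint with respect to $\Om$ reverses products, fixes $H^*(Y)$, and changes the signs of $z$ and $\ell_0$.
It therefore preserves $\D_Y$ and $\I$.

(2) Suppose $A\in\g$ has weight $j$ and nonzero scalar part $z^ju(\ell_0)$, with $\deg u=k$.
Applying \eqref{lower_e} $k$ times and rescaling, we obtain $A'\in\g$ with scalar part $z^{j-k}$.
Since $A'$ is infinitesimally symplectic, $j-k$ is odd.
The $H^0$-component of $A'(z\cdot1)$ is $z^{j-k+1}$, and so $j-k\ge-1$ by Proposition~\ref{g0_prp}.
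If $j>k$ or $(j,k)=(-1,0)$, then $A$ has the form \eqref{str_e}.
The same is true if $(j,k)=(0,1)$, as the polynomial $u$ must then be odd.
It remains to exclude the case $k=j+1\ge2$.

(3) In this case, we apply \eqref{lower_e} $k-2$ times and rescale.
We obtain $A\in\g$ of weight $1$ for which $u$ is monic of degree $2$.
Let $r\ge2$ be the order of $A$ and let
$$\ga=\ga^{(0)}z+\ga^{(1)}+\ga^{(2)}z^{-1},\qquad\ga^{(i)}\in H^{2i}(Y),$$
be the coefficient of $\ell_0^r$.
By \eqref{lower_e}, $z^{-r}\ga\in\g$.
By Proposition~\ref{g0_prp}, $z^{1-r}\ga$ is then a polynomial.
Thus, $r=2$ and $\ga=z$.

The operator $A-\ell_1\in\D_Y$ is infinitesimally symplectic, of weight $1$, and of order at most $1$.
The coefficient of $\ell_0$ in it is therefore even in $z$, and so equals $2D$ for some $D\in H^2(Y)$.
It follows that $A-(\ell_0+D/z)z(\ell_0+D/z)$ has order zero and weight $1$ and is odd in $z$.
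In other words, $A$ is of the form \eqref{cand_e}, contrary to Proposition~\ref{g1_prp}.
\hfill$\Box$

{\it Proof of Theorem~\ref{main_thm}:}
For $j\ge1$, let $\g_j\subset\g$ consist of the operators whose scalar part involves only weights $j$ and higher.
By Theorem~\ref{str_thm} and \eqref{lower_e}, $\g_1$ is an ideal and $\g/\g_1$
is the solvable Lie algebra spanned by $\ell_{-1}$ and $\ell_0$.
By Lemma~\ref{novikov_lmm}, a perfect subalgebra $\mathfrak s$ of $\g_\La(X_n)$ thus lies in $\g_1\otimes\La$.
Since $[\g_i,\g_j]\subset\g_{i+j}$, it lies in $\g_j\otimes\La$ for all $j$, and so in $\I\otimes\La$.
Since $\I^3=0$, $\mathfrak s=0$.
An operator with the leading term of $\ell_k$ contains the monomial $z^k\ell_0^{k+1}$.
For $k\ge1$, this monomial does not appear in \eqref{str_e}.
\hfill$\Box$

\section{On the Genus-Zero Equation}\label{g0_sec}

\subsection{Conjugation by $S$}

We call a series $\sum Q^\be R_\be$, with $R_\be\in\D$, {\tt moderate} if the orders of the operators $R_\be$
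and the orders of the poles of their coefficients at $z=0$ are bounded independently of $\be$.
Sums and products of moderate series are moderate.

\begin{lmm}\label{mod_lmm}
If $A\in\g$, then $SAS^{-1}$ is moderate and $A(z\cdot1)\in H[z]$.
\end{lmm}

{\it Proof:}
The function $\Om(f,Af)$ vanishes on $\cL$.
Differentiating it at $f\in z\cT$ in a direction $v\in\cT$, we find that $\Om(v,Af)=0$.
Since $\cT$ is Lagrangian, $Az\cT\subset\cT$.
Thus, every $Q$-coefficient of $SAzS^{-1}$ is a differential operator which preserves $H[z]$
and has order at most that of $A$.
Applying such an operator to $H$, $Hz$, $Hz^2,\ldots$ in turn shows that its coefficients are polynomials.
This gives the first claim.
The second follows because the coefficient of $Q^0$ is $Az$.
\hfill$\Box$

Let $S_v$ and $S_i$ be the series obtained from $S$ by keeping only the vertical classes
and only the multiples of $e_i$, respectively.
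They satisfy \eqref{S_e} with the corresponding truncations of $\star$.
We put
$$\A=\big\{R\in\D:S_vRS_v^{-1}~\hbox{is moderate}\big\}.$$
This is an associative algebra, and it contains $\g$ by Lemma~\ref{mod_lmm}.

\begin{lmm}\label{alg_lmm}
The algebra $\A$ contains $\D_Y$. If $R\in\A$ and $x\in H^2(X_n;\C)$, then $[R,x]\in\A$.
\end{lmm}

{\it Proof:}
The algebra $\A$ contains $z^{\pm1}$, and it contains $\ell_0$ by \eqref{S_e}.
On a moduli space of two-pointed maps in a vertical class, $\pi\circ\ev_1=\pi\circ\ev_2$.
Thus, $S_v$ commutes with $H^*(Y)$, and so $H^*(Y)\subset\A$.
Since $R$ does not depend on $Q$, \eqref{S_e} gives
\begin{equation}\label{flat_e}
S_v[R,x]S_v^{-1}=z\vartheta_x\big(S_vRS_v^{-1}\big)-\big[x\star,S_vRS_v^{-1}\big].
\end{equation}
The right-hand side is moderate if $R\in\A$.
\hfill$\Box$

\subsection{Proof of Proposition~\ref{g0_prp}}

It is enough to show that $\A=\D_Y$. We begin with the multiplication operators.

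\begin{lmm}\label{mult_lmm}
If the multiplication by $\ga\in H[z,z^{-1}]$ lies in $\A$, then $\ga\in H^*(Y)[z,z^{-1}]$.
\end{lmm}

{\it Proof:}
(1) The virtual complex dimension of $\ov\M_{0,2}(X_n,de_i;J)$ is $n+d-1$.
Its evaluation map factors through $(E_i\times_{C_i}E_i)\times\P^m$, which has dimension $n$.
Thus, the primary two-point invariants vanish if $d\ge2$.
If $d=1$, the moduli space is unobstructed and equals $(E_i\times_{C_i}E_i)\times\P^m$.
On $X_3$, this correspondence kills $H^0$ and $H^6$, takes $x\in H^2$ to $(x\cdot e_i)E_i$,
and takes $a\in H^4$ to $(a\cdot E_i)e_i$.
Therefore,
\begin{equation}\label{twopt_e}
\lr{a,b}_{0,e_i}=-(\Pi_ia,b)\qquad\forall\,a,b\in H.
\end{equation}
For $x=-E_i$, the truncation of $x\star$ to the powers of $Q^{e_i}$ is thus $x-Q^{e_i}\Pi_i$.

(2) We can assume that $\ga\neq0$.
Write $S_i\ga S_i^{-1}=\sum_{d\ge0}Q^{de_i}R_d$, so that $R_0=\ga$.
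Since $[\ga,x]=0$, \eqref{flat_e} gives
\begin{equation}\label{rec_e}
dzR_d=[x,R_d]-[\Pi_i,R_{d-1}]\qquad\forall\,d\ge1.
\end{equation}
Since $c_1(X_n)\cdot e_i=1$ and $S_i$ has weight $0$,
the powers of $z$ in $R_d$ are at most $C-d$ for some constant $C$.
Since the series is moderate, $R_d=0$ for all large $d$.

Let $d$ be the largest index with $R_d\neq0$.
By \eqref{rec_e} for $d+1$, $R_d$ commutes with $\Pi_i$.
Suppose $d>0$, and take the block-diagonal part of \eqref{rec_e} with respect to the projection $\Pi_i$.
We obtain $dzR_d=[x',R_d]$, where $x'$ is the block-diagonal part of $x$.
This is impossible, since $x'$ raises the degree and so $\ad x'$ is nilpotent.
Thus, $d=0$ and $\ga$ commutes with $\Pi_i$.
It follows that $\Pi_i(\ga)=\ga\,\Pi_i(1)=0$ for all $i$.
By \eqref{H_e}, $\ga\in H^*(Y\times P)[z,z^{-1}]$.

(3) By Lemma~\ref{alg_lmm}, we can subtract from $\ga$ its component in $H^*(Y)[z,z^{-1}]$.
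We then have
$$\ga=\sum_\alpha y_\alpha\ga_\alpha,\qquad\ga_\alpha\in H^{>0}(P)[z,z^{-1}],$$
where $\{y_\alpha\}$ is a homogeneous basis of $H^*(Y)$, and need to show that $\ga=0$.
If not, choose $\alpha$ with $\ga_\alpha\neq0$ and $y_\alpha$ of the lowest possible degree.
Multiplying $\ga$ by the dual basis element, we find that $p\ga_\alpha\in\A$.

The class $p$ is dual to the fiber $\pi^{-1}(y_0)=P$.
The genus-zero maps in vertical classes that meet this fiber are the stable maps to $P$.
By ($I2$), they are unobstructed as maps to $X_n$.
Thus, $S_v(pa)=p\,S_P(a)$ for all $a\in H^*(P)$, where $S_P$ is the operator $S$ of $P$, and
$$S_v\,p\ga_\alpha\,S_v^{-1}(a)=p\,R(a),\qquad\hbox{where}\quad R=S_P\ga_\alpha S_P^{-1}.$$
Since the multiplication by $p$ is injective on $H^*(P)$, the series $R$ is moderate.
It is also nonzero and nilpotent, and $z\vartheta_xR=[x\star,R]$ for all $x\in H^2(P)$.

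The coefficient $R'$ of the lowest power of $z$ in $R$ is therefore nonzero and nilpotent,
and commutes with the quantum multiplication by divisors.
The small quantum cohomology of $P$ is generated by divisors.
Thus, $R'$ is the quantum multiplication by a nonzero nilpotent element.
However, this ring is
$$\C[[Q_1,Q_2]][h,\eta]\big/(h^2-Q_1,\eta^{m+1}-Q_2)=\C[[h,\eta]],$$
or $\C[[h]]$ if $m=0$, and has no such elements.
\hfill$\Box$

\begin{lmm}\label{order0_lmm}
Every element of $\A$ of order zero is the multiplication by an element of $H^*(Y)[z,z^{-1}]$.
\end{lmm}

{\it Proof:}
Since $H$ is generated by $H^2(X_n;\C)$, an operator of order zero is a multiplication operator
if and only if it commutes with all divisor classes.
By Lemma~\ref{mult_lmm}, it is enough to show that every $R\in\A$ of order zero does so.

Suppose $R$ does not.
All sufficiently long iterated commutators of $R$ with divisor classes vanish.
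We replace $R$ by a longest nonzero one with its last bracket removed.
By Lemma~\ref{alg_lmm}, we still have $R\in\A$.
The commutators $[R,x]$ with $x\in H^2(X_n;\C)$ are now multiplication operators, not all zero.
By the Leibniz rule, $\mathfrak d(a)=[R,a]$ defines a nonzero derivation
$$\mathfrak d:H\lra H[z,z^{-1}].$$
By Lemmas~\ref{alg_lmm} and~\ref{mult_lmm}, $\mathfrak d$ takes divisor classes to $H^*(Y)[z,z^{-1}]$.

By \eqref{H_e}, the multiplications by $h$, $\eta^m$, and $h-E_i$ are injective on $H^*(Y)$.
Applying $\mathfrak d$ to the four relations \eqref{rel_e} in order, we obtain
$$\mathfrak d(h)=0,\qquad\mathfrak d(\eta)=0,\qquad\mathfrak d(E_i)=0,\qquad\mathfrak d(\de_i)=0.$$
By \eqref{roots_e}, these classes span $H^2(X_n;\C)$.
Thus, $\mathfrak d=0$, which is a contradiction.
\hfill$\Box$

An arbitrary element of $\A$ can be written as $R=\sum_{j\le k}R_j\ell_0^j$, with each $R_j$ of order zero.
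Then,
$$(\ad z^{-1})^kR=k!\,z^{-k}R_k\in\A.$$
By Lemma~\ref{order0_lmm}, $R_k\in H^*(Y)[z,z^{-1}]$.
By Lemma~\ref{alg_lmm}, $R-R_k\ell_0^k$ is an element of $\A$ of lower order.
By induction, $\A=\D_Y$.
Along with Lemma~\ref{mod_lmm}, this proves Proposition~\ref{g0_prp}.

\section{On the Genus-One Equation}\label{g1_sec}

\subsection{The Constant Maps}\label{const_subs}

Let $A$ be as in \eqref{cand_e} and put $\rho=c_1(X_n)+D$.
If $\mu\phi=\mu_\phi\phi$ and $s=k+\mu_\phi+\frac12$, then
$$A(\phi z^k)=\big(s(s+1)+\ka\big)\phi z^{k+1}+(2s+1)\rho\phi z^k+(\rho^2+cp)\phi z^{k-1}.$$
Only $k=0$ contributes to the last sum in \eqref{quant_e}.
The coefficient of $\hbar^0$ in $Z^{-1}\widehat AZ$ is thus
\begin{equation}\label{Phi_e}
\Phi_1=\pa_{[A\bq]_+}F_1+\frac12\sum_a\pa_{\phi_a}\pa_{B\phi^a}F_0
+\sum_a\pa_{\phi_a}F_0\,\pa_{B\phi^a}F_1,
\qquad\hbox{where}\quad B=\frac14-\mu^2-\ka.
\end{equation}
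If $A\in\g$, then $\Phi_1$ is a complex number.
We restrict $\Phi_1$ to the line $\bt=t\cdot1$. With $b=-m/2$, on this line
\begin{equation}\label{Aq_e}\begin{split}
[A\bq]_+=&-\big(b(b+1)+\ka\big)z^2-(2b+1)\rho z-(\rho^2+cp)\\
&+t\Big(\big(b(b-1)+\ka\big)z+(2b-1)\rho\Big).
\end{split}\end{equation}

\begin{lmm}\label{const_lmm}
The coefficient of $tQ^0$ in $\Phi_1$ is
\begin{equation}\label{deg0_e}
\frac{n-3}{24}\int c_n+\frac1{12}\int\rho\,c_{n-1}+\frac12\tr\Big(\frac14-\mu^2\Big)-\frac\ka2\dim H.
\end{equation}
If $D=0$ and $\ka=0$, this number equals $2(m+1)$.
\end{lmm}

{\it Proof:}
By \eqref{Aq_e} and the string equation, the first term in \eqref{Phi_e} contributes
$-2b\lr{\tau_11}_{1,0}-2\lr{\rho}_{1,0}$.
The second contributes $\frac12\tr\,B$.
The third contributes nothing, since the degree-zero part of $F_0$ vanishes to third order.
Thus, \eqref{deg0_e} follows from \eqref{const_e}.

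We have $c_1(X_3)=2h-\sum E_i$.
The class $h$ is represented by a K3 surface with trivial normal bundle, and so $c_2(X_3)\cdot h=24$.
By \eqref{c2E_e} below, $c_2(X_3)\cdot E_i=0$.
Thus, $c_1c_2(X_3)=48$.
On $X_3$, only $H^0$ and $H^6$ contribute to $\tr(\frac14-\mu^2)$, which equals $-4$.
For $\P^m$, we put
\begin{equation}\label{Pm_e}
\si=\int_{\P^m}c_1c_{m-1}=\frac{m(m+1)^2}{2},\qquad
\Sigma=\sum_{j=0}^m\Big(j-\frac m2\Big)^2=\frac{m(m+1)}{12}+\frac\si6.
\end{equation}
If $\chi$ is the euler characteristic of $X_3$, the number \eqref{deg0_e} for $D=0$ and $\ka=0$ is
$$\frac{m(m+1)\chi}{24}+\frac{48(m+1)+\chi\si}{12}-\frac{4(m+1)+\chi\Sigma}{2}=2(m+1),$$
as claimed.
\hfill$\Box$

\subsection{Elliptic Tails on the Exceptional Fibers}\label{tail_subs}

We fix $i$, drop it from the notation, and put $d=D\cdot\de_i$.
Let $\f\in H^2(E)$ be the class of a fiber of the ruled surface $E\lra C$,
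and let $K\in H^2(E)$ be its relative canonical class. Then,
$$K^2=0,\qquad K\f=-2,\qquad\f^2=0.$$
Since $E\cdot e=-1$ and $E^3=2$, the normal bundle of $E$ has class $K/2-\f$.
Let $N$ be the quotient of $TX_3|_E$ by the tangent bundle to the fibers.
It is an extension of the normal bundle of $E$ by the pullback of $TC$.
Thus,
\begin{gather}
c_1(N)=\frac K2+\f,\qquad\int_Ec_2(N)=-2,\qquad c_1(X_3)|_E=-\frac K2+\f,\notag\\
\label{c2E_e}
\int_Ec_2(X_3)=\int_E\big(c_2(N)-Kc_1(N)\big)=0.
\end{gather}
The restriction of $\rho$ to $E\times\P^m$ is $\rho_E+c_1(\P^m)$, where
$$\rho_E=-\frac K2+(1+d)\f,\qquad\int_E\rho_E^2=2(1+d),\qquad\int_EK\rho_E=-2(1+d).$$

\begin{lmm}\label{tail_lmm}
With $\si$ as in \eqref{Pm_e},
\begin{gather*}
\lr{\tau_21}_{1,e}=0,\qquad\lr{p}_{1,e}=0,\\
\lr{\tau_1\rho}_{1,e}=-\frac{m+1}{12},\qquad
\lr{\rho^2}_{1,e}=\frac{(m+1)(1+d)}{12}+\frac\si6.
\end{gather*}
\end{lmm}

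{\it Proof:}
(1) A genus-one stable map $u$ in the class $e$ takes one rational component isomorphically onto a fiber.
The rest of its domain is a contracted genus-one curve attached at a single node.
The almost complex structure is integrable near the image, and
$$\ov\M\equiv\ov\M_{1,0}(X_n,e;J)=\ov\cM_{1,1}\times E\times\P^m.$$
The restriction of $TX_n$ to a fiber has no first cohomology.
Thus, $H^1(u^*TX_n)=\E^*\otimes T_xX_n$, where $\E$ is the Hodge line and $x$ is the image of the node.
The line of smoothings of the node maps to this space by the differential of $u$ on the rational component.
This differential is nonzero, and its image is the tangent line to the fiber.
Therefore, the node cannot be smoothed to first order, $\ov\M$ is smooth, and the obstruction bundle is
$\E^*\otimes(N\oplus T\P^m)$.
For this description of the obstruction along an elliptic tail, see \cite{P1} and Section~3 of \cite{LZ}.

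With $\la=c_1(\E)$, the one-dimensional virtual class of $\ov\M$ is dual to
$$\big(c_2(N)-\la c_1(N)\big)\big(c_m(\P^m)-\la c_{m-1}(\P^m)\big).$$
Since $\la$ has degree $1/24$, the integrals over the virtual class are given by
\begin{equation}\label{vir_e}
\int\la=-\frac{m+1}{12},\qquad\int K=\frac{m+1}{12},\qquad
\int\f=\frac{m+1}{24},\qquad\int c_1(\P^m)=\frac\si{12}.
\end{equation}

(2) The one-pointed moduli space is the universal curve $\varpi:\mathcal U\lra\ov\M$.
Its virtual class is pulled back from $\ov\M$, and $\psi$ is the class of the relative dualizing sheaf.
The curve $\mathcal U$ has two components.

On the contracted component, the evaluation map factors through $\ov\M$.
On this component, $\varpi_*1=0$, $\varpi_*\psi=1$, and $\varpi_*\psi^2=\la$.
The last identity holds because $\psi_2^2$ has degree $1/24$ on $\ov\cM_{1,2}$.

The other component is $\ov\cM_{1,1}\times(E\times_CE)\times\P^m$.
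On it, $\psi=K'+\Delta$, where $\Delta$ is the diagonal and $K'$ is the class $K$
of the factor containing the marked point.
Since $\Delta^2=-K\Delta$, this component contributes $2K-K=K$ to $\varpi_*\psi^2$.
It contributes $-2(1+d)\f-2c_1(\P^m)+\rho$ to $\varpi_*(\psi\,\ev^*\rho)$.

Adding up the two components, we obtain
\begin{gather*}
\varpi_*\psi^2=\la+K,\qquad
\varpi_*(\psi\,\ev^*\rho)=2\rho_E-2(1+d)\f=-K,\\
\varpi_*\ev^*\rho^2=2(1+d)\f+2c_1(\P^m).
\end{gather*}
Three of the claims now follow from \eqref{vir_e}.
The remaining one holds because $p|_E=0$.
\hfill$\Box$

\begin{lmm}\label{coeff_lmm}
The coefficient of $t^0Q^{e_i}$ in $\Phi_1$ is $(m+1)\big(\ka-\frac1{12}D\cdot\de_i\big)$.
\end{lmm}

{\it Proof:}
Since $2b+1=1-m$, by \eqref{Aq_e}, Lemma~\ref{tail_lmm}, and \eqref{Pm_e}
the first term in \eqref{Phi_e} contributes
$$\frac{(1-m)(m+1)}{12}-\frac{(m+1)(1+d)}{12}-\frac\si6=-\Sigma-\frac{(m+1)d}{12}.$$
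The eigenvalues of $\mu$ on the image of $\Pi_i$ are $j-\frac m2\pm\frac12$, with $0\le j\le m$.
By \eqref{twopt_e}, the second term thus contributes
$$-\frac12\tr(B\Pi_i)=\frac12\sum_{j=0}^m\sum_{\pm}
\Big(\Big(j-\frac m2\pm\frac12\Big)^2-\frac14+\ka\Big)=\Sigma+(m+1)\ka.$$
The class $e$ is not a sum of two nonzero curve classes, and $\sum_a\lr{\phi_a}_{0,e}\,\phi^a=E$.
The third term therefore contributes $\lr{BE}_{1,0}$, which is a multiple of $\lr{E}_{1,0}$.
This number vanishes by \eqref{const_e} and \eqref{c2E_e}.
\hfill$\Box$

\subsection{Proof of Proposition~\ref{g1_prp}}

Suppose the operator \eqref{cand_e} lies in $\g$, so that $\Phi_1\in\C$.
By Lemma~\ref{coeff_lmm},
$$D\cdot\de_i=12\ka\qquad\forall\,i=1,\ldots,23.$$
Since $\de_{23}=\de_1+\de_2$, we have $12\ka=24\ka$, and so $\ka=0$.
Since the classes $\de_i$ span $H^2(Y)$, it follows that $D=0$.
By Lemma~\ref{const_lmm}, the coefficient of $tQ^0$ in $\Phi_1$ is then $2(m+1)\neq0$.
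This contradiction completes the proof of Proposition~\ref{g1_prp},
and thus of Theorems~\ref{main_thm} and~\ref{str_thm}.

\subsection{Proof of Proposition~\ref{nef_prp}}\label{nef_subs}

We adapt the dimension count used for Calabi-Yau manifolds in \cite{Ge}.
Let $X$ be as in Proposition~\ref{nef_prp} and $A=\ell_1+\ka z$.
For every $\ka$,
$$[\ell_{-1},A]=2\ell_0,\qquad[\ell_0,A]=A,\qquad[\ell_0,\ell_{-1}]=-\ell_{-1},$$
and so these operators span a copy of $\mathfrak{sl}_2$.
Write
$$Z^{-1}\widehat AZ=\sum_{g\ge0}\hbar^{g-1}\Phi_g.$$
The derivation of \eqref{deg0_e} applies to any $X$, with $\rho=c_1(X)$.
There is exactly one $\ka$ for which \eqref{deg0_e} vanishes, and no other value can give a constraint.
We show that every $\Phi_g$ vanishes for this value.

The function $\Om(f,\ell_1f)$ vanishes on $\cL$ by \cite{LiuT}.
So does $\Om(f,zf)$, since $f$ and $zf$ lie in the tangent space to $\cL$ at $f$ by Theorem~1 in \cite{Gi2}.
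Thus, $\Phi_0=0$.

Let $t$ be the $H^0$-component of $t_0$, and let $V=\pa_{[\bq/z]_+}$ be the vector field part of the string operator.
Applying $[\widehat\ell_{-1},\widehat A]$ to $Z$, we find from the string and Hori equations that
$V\Phi_g=0$ for $g\ge2$ and that $V\Phi_1$ is a complex number.
Since $V=-\pa/\pa t$ at $\bt=0$, this number is the negative of \eqref{deg0_e}, and so is zero.
As $V$ is transverse to the hyperplane $t=0$, it is enough to show that $\Phi_g$ vanishes on this hyperplane.

Give the $H^{2j}$-components of $t_k$ weight $1-k-j$, and $Q^\be$ weight $c_1(X)\cdot\be$.
By the dimension formula, $\Phi_g$ has weight $1+(n-3)(g-1)$, which is positive for $g\ge1$.
On the other hand, $t$ is the only variable of positive weight that appears in $\Phi_g$.
Thus, $\Phi_g=0$.
Keeping only the coefficients of $Q^0$ throughout gives the last claim of the proposition.

\end{document}
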